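# The Calogero–Moser correspondence in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berest and Chalykh classified the left ideals of the ring of differential operators on a smooth affine curve, equivariantly for its Picard group. We extend this classification to smooth affine varieties of every dimension. For the Weyl algebra $A_n$ we show that, in generic linear symplectic coordinates, every ideal class comes from a unique stable solution of $[X,Y]+1=ij$ over $A_{n-1}$. We also determine which solutions give projective ideals. Both results follow from a classification of the ideals of an Ore extension of an arbitrary Noetherian domain.

## 1. Introduction

Modules are left modules, and Noetherian means left and right Noetherian. An *ideal* over a Noetherian domain means a finitely generated torsion-free module of rank one, that is, a module isomorphic to a nonzero left ideal. Varieties are irreducible, complex and of positive dimension.

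### 1.1. Previous results

Cannings and Holland [CH1] described the ideals of $D(Z)$, for a smooth affine curve $Z$, by an infinite-dimensional Grassmannian. Berest and Wilson [BW1, BW2] identified the ideal classes of $A_1$ with the points of the Calogero–Moser spaces, equivariantly for $\operatorname{Aut}A_1$. Berest and Chalykh [BC, Theorem 1.3] proved, for every smooth affine curve, that there is a $\operatorname{Pic}D(Z)$-equivariant bijection
$$\bigsqcup_{[\mathcal I]\in\operatorname{Pic}Z}\ \bigsqcup_{N\ge0}\overline{\mathcal C}_N(Z,\mathcal I)\ \longrightarrow\ \{\text{ideal classes of }D(Z)\}.$$
The group $\operatorname{Pic}D(Z)$ had been computed for curves in [CH2]. Ben-Zvi and Nevins [BN] classified framed torsion-free $\mathcal D$-modules of any rank on any smooth curve. See [Be, BG] for recent accounts.

All these results concern curves. In higher dimension, Stafford [St, Theorem 3.6] proved that finitely generated projective $A_n$-modules of rank at least two are free. To my knowledge, no classification of the remaining rank one projective modules was known for any $n\ge2$.

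### 1.2. Weyl algebras

Write $A_n=A_1\otimes S$, where $S=A_{n-1}$ and $A_1=\mathbb C\langle x,y\rangle/(yx-xy-1)$. A *quadruple* $q$ consists of a finitely generated $S$-module $V$ and $S$-linear maps
$$X,Y:V\to V,\qquad i:S\to V,\qquad j:V\to S,\qquad\text{with}\quad [X,Y]+1=ij .$$
It is *stable* if $i(1)$ generates $V$ under $S,X,Y$. It is *costable* if $j$ generates $\operatorname{Hom}_S(V,S)$ under $S,X^*,Y^*$.

On the $A_n$-module $\mathbf V=A_1\otimes V$ put
$$\xi(r\otimes v)=rx\otimes v-r\otimes Xv,\qquad \eta(r\otimes v)=ry\otimes v-r\otimes Yv .$$
Since $[\xi,\eta]=ij$, we obtain a complex
$$\mathbf V\xrightarrow{\ \alpha\ }\mathbf V\oplus\mathbf V\oplus A_n\xrightarrow{\ \beta\ }\mathbf V,\qquad \alpha=(\xi,\eta,j),\quad \beta(a,b,c)=\eta a-\xi b+ic. \tag{1}$$
Let $M(q)=\ker\beta/\operatorname{im}\alpha$.

For a nonzero left ideal $M\subset A_n$, write $\operatorname{gr}M=fJ$ for the Bernstein filtration, where $f$ is the greatest common divisor of $\operatorname{gr}M$. Let $c_2(M)$ be the degree, with multiplicities, of the codimension two part of the cone defined by $J$.

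**Theorem A.** *Let $n\ge1$.*

*(a) The map $q\mapsto M(q)$ is an injection from isomorphism classes of stable quadruples to ideal classes of $A_n$.*

*(b) Let $M$ be any nonzero left ideal. For all $g$ in a dense Zariski open subset of $\operatorname{Sp}_{2n}(\mathbb C)\subset\operatorname{Aut}A_n$, we have $g(M)\cong M(q)$ for a stable quadruple with $\operatorname{rk}_SV=c_2(M)$.*

*(c) For stable $q$, the ideal $M(q)$ is projective if and only if $V$ is projective and $q$ is costable.*

*(d) The injection is $\operatorname{Aut}A_1$-equivariant. The automorphisms $y\mapsto y+h(x)$ and $x\mapsto x+h(y)$ act by $Y\mapsto Y-h(X)$ and $X\mapsto X-h(Y)$.*

By Stafford's theorem, $V$ in (c) is free when its rank $N$ is at least two. So, in generic coordinates, projective ideals of $A_n$ with $c_2=N\geq 2$ are given by **$N\times N$ Calogero–Moser matrices with entries in $A_{n-1}$, unique up to $\operatorname{GL}_N(A_{n-1})$**. The open set in (b) depends on $M$, but one $g$ serves any countable family of ideals. For $n=1$, stability and costability are automatic, and we recover the Berest–Wilson correspondence.

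**Example.** For $a,b\in S$, take $V=S$ and $i=1$. Let $X,Y,j$ be right multiplication by $a$, $b$ and $1+ba-ab$. Then
$$M(q)=A_n^2\big/A_n\cdot(x-a,\,y-b).$$
Since $S^\times=\mathbb C^\times$, these ideals are pairwise non-isomorphic as $(a,b)$ runs over $S^2$. They are projective if $a$ and $b$ commute, and non-projective if $ab-ba=1$. So for $n\ge2$ even the quadruples of rank one have infinitely many parameters.

### 1.3. Ore extensions

Let $A$ be a Noetherian domain, $\sigma$ an automorphism and $\delta$ a $\sigma$-derivation. Let $R=A[t;\sigma,\delta]$, so that $ta=\sigma(a)t+\delta(a)$. Put $R_k=\bigoplus_{i=0}^k t^iA$ and $E=R_1/A$.

A *Calogero–Moser datum* is a triple $K=(W,V,\phi)$ in which:

- $W$ and $V$ are finitely generated $A$-modules, and $V$ is torsion;
- $\phi:W\to R_1\otimes_AV$ is $A$-linear;
- the induced map $\bar\phi:W\to E\otimes_AV$ is onto, and its kernel $I$ is an ideal over $A$.

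Let $\Phi:R\otimes_AW\to R\otimes_AV$ be the $R$-linear extension of $\phi$. We call $K$ *stable* if $\Phi$ is onto, and we put $M(K)=\ker\Phi$.

**Theorem B.** *The functor $K\mapsto M(K)$ is an equivalence from the groupoid of stable data to the groupoid of ideals over $R$.*

Here $A$ need not be commutative or hereditary, and need not contain a field.

### 1.4. Arbitrary smooth affine varieties

Let $Z$ be a smooth affine variety and $D=D(Z)$. Choose a finite set $\Sigma\subset Z$, empty if $Z$ is a curve, and an involutive subbundle $F$ of corank one in the tangent bundle $T$ of $Z_0=Z\setminus\Sigma$.

Such a choice always exists. For a curve, take $F=0$. Otherwise embed $Z$ in $\mathbb C^m$. Its conormal bundle has dimension $m$, so a general linear function $\ell$ has a finite critical set $\Sigma$ on $Z$. Take $F=\ker d\ell$.

Let $\mathcal A\subset\mathcal D_{Z_0}$ be generated by $\mathcal O$ and $F$. Define stable data on $Z_0$ as in §1.3, using coherent $\mathcal A$-modules and replacing $A\subset R_1\subset R$ by $\mathcal A\subset\mathcal A+T\mathcal A\subset\mathcal D_{Z_0}$. Put $M_K=\Gamma(Z_0,\ker\Phi)$.

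A *marking* of $K$ is a choice of finite-dimensional subspaces
$$\Lambda_z\subset\operatorname{Hom}_D(M_K,\,D/D\mathfrak m_z),\qquad z\in\Sigma .$$
There is nothing to choose when $\Sigma$ is empty. This can be arranged for affine spaces, tori, and all varieties with a smooth map to a curve.

**Theorem C.** *(a) Sending a marked stable datum to the common kernel of the $\Lambda_z$ in $M_K$ is a bijection from isomorphism classes of marked stable data to ideal classes of $D(Z)$. Projective ideals have zero marking.*

*(b) The bijection commutes with tensoring by line bundles with flat connection. It also commutes with automorphisms of $Z$, which transport $(\Sigma,F)$ along with the data.*

*(c) Suppose the union of the images of the nonconstant morphisms $\mathbb A^1\to Z$ is not Zariski dense. Then the operations in (b) generate the whole group $\operatorname{Pic}D(Z)$ of invertible $\mathbb C$-central bimodules.*

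*(d) If $Z$ is a curve, every datum is stable. The isomorphism classes of data with $I\cong\mathcal I$ and $\dim V=N$ are the points of $\overline{\mathcal C}_N(Z,\mathcal I)$, and the corresponding ideals are stably isomorphic to $D\otimes_{\mathcal O}\mathcal I$.*

The hypothesis of (c) holds for every smooth affine curve other than $\mathbb A^1$, and Theorem A covers $\mathbb A^1$. Thus in dimension one we recover an equivariant bijection as in [BC]. In higher dimension the data are modules over a ring with one derivation fewer than $D(Z)$, and they are no longer finite-dimensional.

The new results are Theorem B in this generality, Theorem A for $n\ge2$, and Theorem C for $\dim Z\ge2$.

**Sources of the methods.** Our data are a shifted form of the Koszul data of [BN], who credit Katzarkov, Orlov and Pantev. The envelope in §2 is an elementary replacement for the saturation of $\bigoplus M/M_k$ in [BC, §5]. For $S=\mathbb C$, the complex (1) is the noncommutative ADHM monad of [KKO]. The use of ad-nilpotent elements in §5 follows an idea of Makar-Limanov; compare [CH2].

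## 2. Proof of Theorem B

All tensor products in this section are over $A$.

### 2.1. Pairs

A *pair* $(U,V,p,\nabla)$ consists of $A$-modules $U,V$, an $A$-linear map $p:U\to V$, and an additive map $\nabla:U\to V$ satisfying
$$\nabla(au)=\sigma(a)\nabla u+\delta(a)pu. \tag{2}$$
Let $W$ be $U$ with the action $a\cdot u=\sigma^{-1}(a)u$. The formula
$$\phi(u)=t\otimes pu-1\otimes\nabla u$$
identifies pairs with $A$-linear maps $\phi:W\to R_1\otimes V$. So a datum is a pair in which $p$ is onto, $\ker p$ is an ideal, and $V$ is finitely generated and torsion. For any pair we have
$$\Phi(t^i\otimes u)=t^{i+1}\otimes pu-t^i\otimes\nabla u. \tag{3}$$

**Lemma 1.** *A datum is stable if and only if no proper submodule $V'\subset V$ satisfies $\nabla(p^{-1}V')\subset V'$. If it is stable, then $\Phi(R_k\otimes W)=R_{k+1}\otimes V$ for large $k$.*

*Proof.* Since $p$ is onto, (3) gives $R_{k+1}\otimes V=\Phi(R_k\otimes W)+1\otimes V$. The last assertion follows because $V$ is finitely generated.

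It also follows that $\operatorname{coker}\Phi=V/V'$, where $V'=\{v:1\otimes v\in\operatorname{im}\Phi\}$. By (3), this $V'$ satisfies the stated inclusion. Conversely, for any such $V'$, the map $\nabla$ descends to $V/V'$ and makes it an $R$-module. The surjection $R\otimes V\to V/V'$ then kills $\operatorname{im}\Phi$. ∎

### 2.2. The canonical filtration

Let $Q$ be the quotient division ring of $A$. The localization $R_Q=Q[t;\sigma,\delta]$ of $R$ is a principal left ideal domain with unit group $Q^\times$.

An ideal $M$ therefore has an embedding $M\subset R_Q$ with $QM=R_Q$, unique up to right multiplication by $Q^\times$. Let $M_k$ be the set of elements of $M$ of degree at most $k$ in $t$. This filtration is canonical, and $M_k=0$ for $k<0$.

Write coefficients to the right of powers of $t$. Let $I_k\subset Q$ be the $A$-module of coefficients of $t^k$ in elements of $M_k$. Then $0\ne I_0\subset I_1\subset\cdots$. Clearing denominators in generators of $M$ gives $I_k\subset Ac^{-1}$ for some fixed $c\neq0$. So the chain stabilizes at an ideal $I_\infty$ over $A$. Consequently,
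$$t:M/M_k\to M/M_{k+1}\quad\text{is injective for all }k\text{ and bijective for large }k. \tag{4}$$
Surjectivity follows by repeatedly subtracting leading terms.

### 2.3. Envelopes

A *tower* is a sequence of $A$-modules $(L_k)_{k\ge-2}$ with maps $p,\nabla:L_k\to L_{k+1}$ that form a pair for each $k$ and satisfy $p\nabla=\nabla p$. It is *regular* if every $\nabla$ is bijective. An $R$-module $M$ gives a constant tower $\underline M$, with $p=1$ and $\nabla=t$.

**Lemma 2.** *A regular tower given in degrees $\ge m$ extends to a regular tower. If $L$ is regular and $N$ is any tower, a morphism $N\to L$ given in degrees $\ge m$ extends uniquely to all degrees.*

*Proof.* Put
$$L_{m-1}=\{(u,v)\in L_m^2:\nabla u=pv\},\qquad a(u,v)=(au,\ \sigma(a)v+\delta(a)u).$$
This is an $A$-module by (2) and the Leibniz rule for $\delta$. Take $p$ and $\nabla$ to be the first and second projections. The second is bijective because $\nabla$ is bijective on $L_m$.

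In any regular tower, $(p,\nabla)$ identifies $L_{m-1}$ with this module. Hence a morphism $f$ extends, uniquely, by $f_{m-1}=(f_mp,f_m\nabla)$. Now use descending induction on $m$. ∎

An *envelope* of an ideal $M$ is a morphism $\epsilon:\underline M\to L$ to a regular tower such that $\epsilon_k$ is onto with kernel $M_k$ for large $k$. By (4) and Lemma 2, an envelope exists and is unique up to unique isomorphism.

### 2.4. From ideals to data

Let $\epsilon:\underline M\to L$ be the envelope. Since $\nabla\epsilon_k=\epsilon_{k+1}t$ and $\nabla$ is bijective, descending induction and (4) give $\ker\epsilon_k=M_k$ for all $k$. Similarly, every $p$ is onto.

Put $G_k=\ker(p:L_{k-1}\to L_k)$. For large $m$, the map $\nabla^m$ identifies $G_k$ with $M_{k+m}/M_{k+m-1}\cong I_\infty$. It carries the submodule $M_k/M_{k-1}$ onto $I_k$. These identifications are linear up to a twist by a power of $\sigma$.

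Let $H=\operatorname{coker}\epsilon$. The snake lemma gives, up to the same twists, exact sequences
$$0\to I_\infty/I_k\to H_{k-1}\xrightarrow{\ p\ }H_k\to0\qquad(k\ge-1), \tag{5}$$
where $I_{-1}=0$. We have $H_k=0$ for large $k$, and $I_\infty/I_k$ is torsion for $k\ge0$. So $H_{-1}$ is finitely generated and torsion, and
$$K(M)=(H_{-2},H_{-1},p,\nabla)$$
is a datum.

In degrees $-2$ and $-1$ we have an exact sequence of pairs $0\to\underline M\to L\to K(M)\to0$. Since $R$ is a free right $A$-module, the associated two-term complexes $\Phi$ form a short exact sequence of complexes of $R$-modules.

For $\underline M$, formula (3) shows that $\Phi$ is injective with cokernel $M$.

For $L$, the map $\Phi$ is injective, as one sees from the lowest power of $t$ in (3). Modulo its image,
$$t^i\otimes v\equiv t^{i+m}\otimes\nabla^{-m}p^mv\qquad(m\geq 0).$$
Since $L_k=M/M_k$ for large $k$, we have $p^mv=0$ for large $m$. So $\Phi$ is bijective for $L$.

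The snake lemma now shows that $K(M)$ is stable and gives a natural isomorphism $M(K(M))\cong M$.

### 2.5. From data to ideals

Let $K$ be stable and $M=M(K)$. This module is finitely generated because $R$ is Noetherian.

Choose an isomorphism $Q\otimes W\cong Q$. The resulting map $W\to Q$ is injective on $I$, and it induces an $R$-linear map $R\otimes W\to R_Q$. By (3), the top coefficient of a nonzero element of $M$ lies in $I$. So this map is injective on $M$ and preserves degrees there.

Moreover, $M\cap(1\otimes W)$ is the kernel of $\phi:I\to V$, which is nonzero because $V$ is torsion. Thus $QM=R_Q$. It follows that $M$ is an ideal with canonical filtration $M_k=M\cap(R_k\otimes W)$.

We now write down its envelope. With $R_{-1}=0$, put
$$L_k=\Phi^{-1}(R_{k+1}\otimes V)/(R_k\otimes W)\qquad(k\ge-1),$$
$$L_{-2}=\{(u,w)\in U\oplus(R\otimes W):\Phi w=-1\otimes pu\}.$$
For $k\ge-1$, let $p$ be the natural map and let $\nabla$ be left multiplication by $t$. On $L_{-2}$ put $p(u,w)=w$ and $\nabla(u,w)=1\otimes u+tw$. These maps commute and satisfy (2).

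Write $w=\sum t^i\otimes w_i$ and $w_{-1}=u$. By (3), for every $k\ge-2$, the group $L_k$ consists of the finitely supported sequences $(w_i)_{i>k}$ with $pw_i=\nabla w_{i+1}$ for all $i>k$. In this description the tower map $\nabla$ shifts the index by one. So $L$ is regular.

Let $\epsilon:\underline M\to L$ be the natural map, with $\epsilon_{-2}(m)=(0,m)$. Then $\ker\epsilon_k=M_k$, and $\epsilon_k$ is onto for large $k$ by Lemma 1. Hence $L$ is the envelope of $M$.

Finally, consider the maps
$$L_{-2}\to U,\ \ (u,w)\mapsto u,\qquad\qquad L_{-1}\to V,\ \ w\mapsto-\Phi w.$$
They are onto by stability, and both have kernel $\epsilon(M)$. They commute with $p$ by definition. They commute with $\nabla$ because $\Phi(1\otimes u+tw)=-1\otimes\nabla u$. Therefore $K(M(K))\cong K$, naturally in $K$. This proves Theorem B. ∎

## 3. Proof of Theorem A

We apply Theorem B with $A=S[x]$, $t=y$, $\sigma=1$ and $R=A_n$. Write $A_{\le k}$ for the polynomials of degree at most $k$ in $x$.

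### 3.1. Quadruples are data

**Lemma 3.** *Let $0\to A\to W\to V\to0$ be an exact sequence of $A$-modules, with $V$ finitely generated over $S$. There is a unique $S$-submodule $P\subset W$ such that $W=A\oplus P$ and $xP\subset S\oplus P$.*

*Proof.* Call an $S$-submodule $P$ *$k$-good* if
$$P+A=W,\qquad P\cap A=A_{\le k},\qquad xP\subset P+A_{\le k+1}.$$
Choose a finitely generated $S$-submodule $P_0$ with $P_0+A=W$. Since $S$ is Noetherian, $P_0+A_{\le k}$ is $k$-good for large $k$.

Suppose $P$ is $k$-good with $k\ge0$. Multiplication by $x$ induces a map
$$P\to(P+A_{\le k+1})/P=Sx^{k+1},$$
which is bijective on $Sx^k$. Its kernel $P'$ satisfies $P=P'\oplus Sx^k$ and is $(k-1)$-good. Descending to $k=-1$ proves existence.

Given one solution $P$, write $xv=j(v)+Xv$ with $j(v)\in S$ and $Xv\in P$. Any other solution is the graph of an $S$-linear map $h:P\to A$ with $xh(v)-h(Xv)\in S$ for all $v$. The degrees of the $h(v)$ are bounded, since $P$ is finitely generated. If $h\ne0$, choosing $h(v)$ of maximal degree gives a contradiction. ∎

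Consider a datum with $V$ finitely generated over $S$ and with an identification $I=A$. By Lemma 3, we have $W=A\oplus V$ canonically, with
$$x(a,v)=(xa+jv,\ Xv).$$
The map $\nabla$ is $S$-linear. Put $i=\nabla|_S$ and $Y=\nabla|_V$. Condition (2) says that $\nabla x=X\nabla+p$. On $A$, this means $\nabla(sx^k)=X^ki(s)$. On $V$, it means $ij+YX=XY+1$. So we obtain a quadruple.

Conversely, these formulas turn any quadruple into such a datum. Here $V$ is torsion over $A$ because it is Noetherian over $S$. By Lemma 1, the two notions of stability agree.

The identification $I=A$ is unique up to $A^\times=\mathbb C^\times$, and scalars act as automorphisms of every datum. We have proved:

$(*)$ *Isomorphism classes of stable quadruples correspond bijectively to isomorphism classes of stable data with $I\cong A$ and $V$ finitely generated over $S$.*

### 3.2. Proof of (a)

The standard resolution $0\to A\otimes_SV\to A\otimes_SV\to V\to0$ gives, after tensoring with $R$, exact sequences
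$$0\to\mathbf V\xrightarrow{\xi}\mathbf V\xrightarrow{\pi_V}R\otimes_AV\to0,$$
$$0\to\mathbf V\xrightarrow{(\xi,j)}\mathbf V\oplus R\xrightarrow{\pi_W}R\otimes_AW\to0,$$
where $\pi_W(r\otimes v,c)=r\otimes(0,v)-c\otimes(1,0)$. By (3), we have $\Phi\pi_W(a,c)=\pi_V(\eta a+ic)$.

Thus $(a,b,c)\mapsto\pi_W(a,c)$ and $\pi_V$ define a surjection from the complex (1) onto the two-term complex $\Phi$. Its kernel is
$$\mathbf V\to\alpha(\mathbf V)\oplus(0,\mathbf V,0)\to\xi\mathbf V,$$
which is acyclic because $\xi$ is injective.

So $\alpha$ is injective, $\beta$ is onto for stable $q$, and $M(q)\cong M(K)$. Part (a) now follows from $(*)$ and Theorem B.

### 3.3. Proof of (b)

Let $\bar R=\mathbb C[x,y,s]$ be the associated graded ring for the Bernstein filtration, where $s$ denotes the other $2n-2$ coordinates. Write $\operatorname{gr}M=fJ$ as in §1.2, and let $e=\deg f$. The zero set of $J$ has codimension at least two. Consider the conditions:

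1. the monomial $y^e$ occurs in $f$;
2. the zero set of $J$ contains no nonzero point of the plane $s=0$.

Each holds for $g(M)$ for all $g$ in a nonempty open subset of $\operatorname{Sp}_{2n}$. For the first, use transitivity on nonzero vectors. For the second, a general line in $\mathbb P^{2n-1}$ misses a closed subset of codimension at least two, and the symplectic planes form a dense open orbit in the Grassmannian. So we may assume both conditions.

By condition 2 and graded Nakayama, $\bar R/J$ is finitely generated over $\mathbb C[s]$. Its rank is $c_2(M)$, by the associativity formula for multiplicities.

Also, some power of $y$ lies in $J+(s)$. Together with condition 1, this gives a form in $fJ$ in which the pure power of $y$ occurs. Hence $M$ contains an element monic in $y$.

Recall that $R_{e-1}=\bigoplus_{i<e}y^iA$. Division by $f$ gives $\bar R=f\bar R\oplus\operatorname{gr}R_{e-1}$. So leading forms of elements of $M$ and of $R_{e-1}$ cannot cancel. It follows that $M\cap R_{e-1}=0$, and that the $A$-module $V'=R/(M\oplus R_{e-1})$ satisfies
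$$\operatorname{gr}V'\cong f\bar R/fJ\cong\bar R/J$$
as a $\mathbb C[s]$-module. Therefore $V'$ is finitely generated over $S$, of rank $c_2(M)$.

Let $I'_k\subset A$ consist of the coefficients of $y^k$ in elements of $M\cap R_k$. The monic element shows that $I'_k=A$ for large $k$. Filtering $V'$ by degree in $y$ gives the factors $A/I'_k$ for $k\ge e$. In particular $A/I'_e$ is finitely generated over $S$, so $I'_e\ne0$.

Thus $e$ is the least $y$-degree of a nonzero element of $M$, and $QM=R_Qh$ with $h$ monic of degree $e$. The embedding of §2.2 is $Mh^{-1}\subset R_Q$. For it we have $I_k=I'_{k+e}$ and $I_\infty=A$.

By (5), the datum $K(M)$ has $I\cong A$, and its module $V$ has a finite filtration with the same factors as $V'$. Now $(*)$ proves (b).

### 3.4. Proof of (c)

Fix $r\ge0$ and put $N=\operatorname{Ext}^r_S(V,S)$. Let $N'\subset N$ be generated, under $S,X^*,Y^*$, by the image of $j^*:\operatorname{Ext}_S^r(S,S)\to N$.

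*Claim. The map $\alpha^*$ on $\operatorname{Ext}^r_R(-,R)$ is onto if and only if $N'=N$.*

Its target is $A_1\otimes N$. Its image is spanned by $A_1\otimes\operatorname{im}j^*$ and the elements
$$xa\otimes\nu-a\otimes X^*\nu,\qquad ya\otimes\nu-a\otimes Y^*\nu .$$
The set $\{\nu:A_1\otimes\nu\subset\operatorname{im}\alpha^*\}$ is therefore an $S$-submodule that contains $\operatorname{im}j^*$ and is preserved by $X^*$ and $Y^*$. So $N'=N$ implies surjectivity.

Conversely, $[X^*,Y^*]=1-j^*i^*$. Hence $N/N'$ is a right $A_1$-module, with $x$ and $y$ acting by $X^*$ and $Y^*$. The surjection $A_1\otimes N\to N/N'$, $a\otimes\nu\mapsto\nu a$, kills $\operatorname{im}\alpha^*$. This proves the claim.

Suppose $V$ is projective and $q$ is costable. The claim for $r=0$ shows that $\alpha$ is split injective. Since $\beta$ is split surjective, $M(q)$ is projective.

Now suppose $M(q)$ is projective. We may assume $V\ne0$. Let $r$ be the projective dimension of $V$, which is finite because $S$ has finite global dimension. Then $N\neq0$. The exact sequence
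$$0\to M(q)\to\operatorname{coker}\alpha\to\mathbf V\to0$$
gives $\operatorname{Ext}^{r+1}_R(\operatorname{coker}\alpha,R)=0$. So $\alpha^*$ is onto on $\operatorname{Ext}^r$, and $N'=N\ne0$. But $N'=0$ whenever $r>0$. Hence $r=0$, so $V$ is projective and $q$ is costable.

### 3.5. Proof of (d)

Applying $y\mapsto y+h(x)$ to (1) replaces $\eta$ by $\eta+h(\mathsf x)$, where $\mathsf x$ denotes right multiplication by $x$. Write this as $\eta'+u\xi$, where $\eta'$ is the operator attached to $Y-h(X)$ and
$$u=\frac{h(\mathsf x)-h(X)}{\mathsf x-X}$$
is a polynomial in $\mathsf x$ and $X$.

Since $u$ commutes with $\xi$, the substitution $(a,b,c)\mapsto(a,b-ua,c)$ identifies the new complex with that of $(X,Y-h(X),i,j)$. The other family of automorphisms is treated symmetrically. The two families generate $\operatorname{Aut}A_1$ by Dixmier's theorem [Di]. ∎

## 4. Proof of Theorem C(a) and (b)

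Call an affine open subset of $Z_0$ *small* if $T$ has a basis on it consisting of a basis of $F$ and one more vector field $t$. Let $A\subset R$ be the sections of $\mathcal A\subset\mathcal D$ on such a set.

By the Poincaré–Birkhoff–Witt theorem, $\operatorname{gr}A=\operatorname{Sym}F$ and $R=\bigoplus At^k$. In particular $A$ is a Noetherian domain. For $\zeta\in F$ we have $[t,\zeta]\in F+\mathcal Ot$. Hence $ta=\sigma(a)t+\delta(a)$ for $a\in A$, where $\sigma$ fixes $\mathcal O$ and $\sigma(\zeta)\in\zeta+\mathcal O$. Since $\operatorname{gr}\sigma$ is the identity, $\sigma$ is an automorphism.

So Theorem B applies on each small open set. These sets form a basis closed under intersection. The functor $K\mapsto\ker\Phi$ is defined without reference to $t$ and commutes with restriction. Objects and isomorphisms on both sides can be glued. The functor is therefore an equivalence from the groupoid of stable data on $Z_0$ to the groupoid of coherent torsion-free $\mathcal D_{Z_0}$-modules of rank one.

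This proves the bijection in (a) when $\Sigma$ is empty. Otherwise $\dim Z\ge2$, so $\Gamma(Z_0,\mathcal D)=D$ by Hartogs' theorem.

The module $M_K$ is torsion-free of rank one, and its associated sheaf restricts to $\ker\Phi$ on $Z_0$. Choose a finitely generated submodule with the same restriction, and embed it in $D$. Restricting to $Z_0$ and taking sections embeds $M_K$ in $D$. Thus $M_K$ is an ideal.

An ideal $M$ with restriction $\ker\Phi$ is the same thing as a submodule of $M_K$ whose quotient is supported on $\Sigma$. By Kashiwara's equivalence, such a quotient is a finite direct sum of the modules $D/D\mathfrak m_z$. These are simple and pairwise non-isomorphic, with endomorphism ring $\mathbb C$. Hence
$$M\mapsto\big(\operatorname{Hom}_D(M_K/M,\ D/D\mathfrak m_z)\big)_{z\in\Sigma}$$
is a bijection from such submodules to markings. Isomorphisms of ideals extend uniquely to the modules $M_K$, so we get the asserted bijection on isomorphism classes.

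If $M$ is projective, it is a summand of a free module, so Hartogs' theorem gives $M=M_K$. This proves (a).

Compatibility with automorphisms is immediate from the construction. For a flat line bundle $\mathcal L$ and an $\mathcal A$-module $V$, consider the $\mathcal D$-linear map
$$\mathcal D\otimes_{\mathcal A}(\mathcal L\otimes_{\mathcal O}V)\to\mathcal L\otimes_{\mathcal O}(\mathcal D\otimes_{\mathcal A}V)$$
extending the identity of $\mathcal L\otimes V$. It sends $t^k\otimes l\otimes v$ to $l\otimes t^k\otimes v$ plus lower terms, so it is a filtered isomorphism.

Therefore $1_{\mathcal L}\otimes\Phi$ is the operator of a stable datum on $(\mathcal L\otimes W,\mathcal L\otimes V)$, and its kernel is $\mathcal L\otimes\ker\Phi$. Markings are transported by the isomorphisms $\mathcal L\otimes D/D\mathfrak m_z\cong D/D\mathfrak m_z$, which are unique up to scalars. This proves (b). ∎

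## 5. Proof of Theorem C(c)

Put $O=\mathcal O(Z)$ and $\bar D=\operatorname{gr}D=\mathcal O(T^*Z)$, using the order filtration $D_k$. The order and the principal symbol $b\mapsto\bar b$ extend to the quotient division ring of $D$, where commutators again induce the Poisson bracket.

An invertible $D$-bimodule has rank one on each side, since its one-sided endomorphism rings are domains. So it is a left ideal $M\subset D$, with right action given by an isomorphism
$$\psi:D\to B=\{b\in\operatorname{Frac}D:Mb\subset M\}.$$
Symbols of elements of $B$ preserve the nonzero ideal $\operatorname{gr}M$ of the normal domain $\bar D$, so they lie in $\bar D$. Also $M\subset B$. Thus
$$\operatorname{gr}M\subset\operatorname{gr}B\subset\bar D. \tag{6}$$
In particular, nonzero elements of $B$ have order at least zero, and $\operatorname{gr}B$ has the same fraction field as $\bar D$.

**Step 1: $\psi(f)$ has order zero for $0\ne f\in O$.** Let $h$ be its symbol and $\partial=\{h,-\}$. Since $\operatorname{ad}f$ is locally nilpotent on $D$, the derivation $\partial$ is locally nilpotent on $\operatorname{gr}B$.

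The function $\nu(a)=\max\{m:\partial^ma\ne0\}$ is additive on products. It extends to the fraction field, where $\nu(\partial a)\le\nu(a)-1$ by the quotient rule. Take nonzero $c\in\operatorname{gr}M$ and $a\in\bar D$. By (6), we have $\nu(c)+m\nu(a)=\nu(ca^m)\ge0$ for all $m$, so $\nu(a)\ge0$. Hence $\partial$ is locally nilpotent on $\bar D$.

So $\partial$ defines an action of the additive group on $T^*Z$. By hypothesis, a general orbit projects to a point of $Z$. Thus $\{h,O\}=0$, which means that $h\in O$.

**Step 2: $\operatorname{gr}\psi$ is an automorphism of $\bar D$.** The map $\tau:f\mapsto\overline{\psi(f)}$ is an injective endomorphism of $O$. So the differentials of elements of $\tau(O)$ span the cotangent space at a general point.

It follows that if $b\in B$ has order $k\ge1$, some commutator $[b,\psi(f)]$ has order exactly $k-1$. The order of a nonzero $b\in B$ is therefore the largest $k$ for which some $k$-fold commutator of $b$ with $\psi(O)$ is nonzero. The same description holds in $D$, so $\psi$ preserves orders.

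Thus $\operatorname{gr}\psi$ defines a Poisson endomorphism of $T^*Z$, which is birational by (6). A Poisson map between symplectic varieties of equal dimension is étale. By Zariski's main theorem, it is an open immersion. By Ax's theorem that an injective endomorphism of a complex variety is surjective [Ax], it is an automorphism. In particular, $\tau$ is an automorphism.

**Step 3: the line bundle.** Twisting the bimodule by an automorphism of $Z$, we may assume $\tau=1$. A vector field is determined by its brackets with functions, so $\operatorname{gr}\psi=1$.

Let $\mathcal L=M\cap D_e$ be the lowest nonzero step of the filtration of $M$. For $m\in\mathcal L$ and $f\in O$, the element $fm-m\psi(f)$ of $M$ has order less than $e$, so it vanishes. For a vector field $\zeta$, the element
$$\nabla_\zeta m=\zeta m-m\psi(\zeta)$$
lies in $\mathcal L$. This defines a flat connection on the finitely generated $O$-module $\mathcal L$, which is therefore locally free.

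Give $\mathcal L\otimes_OD$ the tensor product left action and the obvious right action. Then $m\otimes d\mapsto m\psi(d)$ is a nonzero bimodule map to $M$. It is onto, because an invertible bimodule over the simple ring $D$ is a simple bimodule.

If the kernel were nonzero, taking commutators with functions would produce a nonzero element of order zero in it. But the map is injective on $\mathcal L\otimes1$. So $M\cong\mathcal L\otimes_OD$. Hence $\mathcal L$ has rank one, and $M\otimes_D-$ is tensoring by $(\mathcal L,\nabla)$. ∎

## 6. Proof of Theorem C(d)

Let $Z$ be a curve, so that the sections of $\mathcal A$ are $O=\mathcal O(Z)$. Unlabelled tensor products are now over $\mathbb C$.

For any datum, $\operatorname{coker}\Phi$ is a quotient of $V$. It is a finite-dimensional $D$-module, so it is zero. Thus every datum is stable.

By §2.5 and (5), top coefficients embed $\operatorname{gr}M(K)$ in $\bar D\otimes_OI$ with codimension $\dim V$. By [BC, Theorem 3.1], the existence of such an embedding of finite codimension implies that $M(K)$ is stably isomorphic to $D\otimes_OI$.

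It remains to identify the data with the points of $\overline{\mathcal C}_N(Z,\mathcal I)$. Let $\mathfrak d\subset O\otimes O$ be the invertible ideal of the diagonal. Let $\mathbb D=\operatorname{Der}(O,O\otimes O)=\mathfrak d^{-1}$, with its distinguished element $\Delta$. Crawley-Boevey's isomorphism $\Pi^1(O)\cong D$ [CB, Theorem 4.7] supplies a bimodule map $\kappa:\mathbb D\to D_1$ with $\kappa(\Delta)=1$. It gives an exact sequence
$$0\to O\otimes O\xrightarrow{\Delta}\mathbb D\to E\to0,\qquad E=D_1/O.$$

Fix dual bases $(a_l)$ and $(b_l)$ of $\mathcal I$ and $\mathcal I^\vee$. By [BC, §5.1], a point of $\mathcal C_N(Z,\mathcal I)$ is an isomorphism class of $N$-dimensional $O$-modules $V$ equipped with $O$-linear maps
$$\rho:\mathbb D\otimes_OV\to V,\qquad \mathsf v:\mathcal I\to V,\qquad \mathsf w:\mathcal I^\vee\to V^*$$
such that
$$\rho(\Delta\otimes v)=v+\mathsf v\theta(v),\qquad\text{where }\ \theta=\textstyle\sum_l a_l\otimes\mathsf w(b_l)\in\mathcal I\otimes V^*. \tag{7}$$
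The relation at the framing vertex follows by taking traces. The space $\overline{\mathcal C}_N(Z,\mathcal I)$ is the quotient by the operations that add to $\rho$ the contraction with $du/u$, for $u\in O^\times$ [BC, §§4.2, 5.4].

Take a datum with an identification $I=\mathcal I$. The $O$-module $\mathbb D\otimes_OV$ is projective, so its map to $E\otimes_OV$ has a lift $s:\mathbb D\otimes_OV\to W$. Define
$$\rho=\kappa\otimes1-\phi s,\qquad \mathsf v=\phi|_{\mathcal I},\qquad \theta(v)=-s(\Delta\otimes v).$$
These maps satisfy the first equation in (7).

The lifts $s$ form a torsor under the first term of the exact sequence
$$0\to\operatorname{Hom}_O(\mathbb D\otimes_OV,\mathcal I)\to\mathcal I\otimes V^*\to\mathcal I\otimes_OV^*\to0 .$$
The first map is restriction to $\Delta\otimes V$. It is injective because $E\otimes_OV$ is torsion, and its image is $\mathfrak d\cdot(\mathcal I\otimes V^*)$.

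The elements $\sum a_l\otimes\mathsf w(b_l)$ form a set of representatives for $\mathcal I\otimes_OV^*=\operatorname{Hom}_O(\mathcal I^\vee,V^*)$. So exactly one lift makes $\theta$ of the form required in (7).

Conversely, given $(\rho,\mathsf v,\mathsf w)$, let $W$ be the quotient of $(\mathbb D\otimes_OV)\oplus\mathcal I$ by the submodule generated by the elements $(\Delta\otimes v,\theta v)$. By (7), the map $(\kappa\otimes1-\rho,\ \mathsf v)$ descends to a map $\phi$ on $W$. The two constructions are mutually inverse. So data with an identification $I=\mathcal I$ are classified by $\mathcal C_N(Z,\mathcal I)$.

Finally, let $u\in O^\times$. Multiplication by $u$ on $W$ and $V$ is an isomorphism from $(W,V,\phi)$ to $(W,V,\phi+(du/u)\bar\phi)$, and it multiplies the identification $I=\mathcal I$ by $u$. Forgetting that identification therefore gives exactly the quotient $\overline{\mathcal C}_N(Z,\mathcal I)$. ∎
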